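\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,mathtools,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rems}[thm]{Remarks}

\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\D{\mathbb{D}}
\def\T{\mathbb{T}}
\def\ep{\varepsilon}
\def\la{\lambda}
\def\B{\mathcal{B}}
\def\M{\mathcal{M}}
\def\Pol{\mathcal{P}}
\def\CC{\mathcal{C}}
\def\one{\mathbf{1}}

\begin{document}

\title[The Katznelson--Tzafriri theorem on $L^p$-spaces]{The Katznelson--Tzafriri theorem without spectral synthesis fails on $L^p$ for $p\ne2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a power-bounded operator and $f$ be a power series with summable coefficients. The Katznelson--Tzafriri theorem gives $\|T^nf(T)\|\to0$ when $f$ is of spectral synthesis with respect to $\sigma(T)\cap\T$. On Hilbert spaces, and more generally for operators with a bounded calculus for analytic Besov functions, it is enough that $f$ vanishes on this set. We show that vanishing is not enough on any infinite-dimensional $L^p$-space with $p\ne2$, nor on $c_0$. For each finite $p\ne2$ we also construct an operator $T$ on $L^p(0,1)$, with bounded positive and negative powers, such that $f(T)\ne0$ for some $f$ which vanishes on the whole of $\sigma(T)$. Similar examples exist for bounded $C_0$-groups.
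\end{abstract}


\maketitle

\section{Introduction}

Let $X$ be a complex Banach space and let $T$ be an operator on $X$ with $\sup_{n\ge0}\|T^n\|<\infty$. We write $\D$ and $\T$ for the open unit disc and the unit circle, and $\sigma_u(T):=\sigma(T)\cap\T$ for the unitary spectrum of $T$. The Wiener algebra $W(\T)$ consists of the functions $f(z)=\sum_{n\in\Z}a_nz^n$ on $\T$ with $\|f\|_W:=\sum_{n}|a_n|<\infty$, and $W^+(\D)$ is the subalgebra in which $a_n=0$ for $n<0$. For $f\in W^+(\D)$ the series $f(T):=\sum_{n\ge0}a_nT^n$ converges in norm. By spectral mapping, $\|T^nf(T)\|$ can tend to zero only if $f$ vanishes on $\sigma_u(T)$. This paper is about the converse.

Recall that $f$ is \emph{of spectral synthesis} with respect to a closed set $E\subseteq\T$ if it is a limit in $W(\T)$ of functions which vanish near $E$. The starting point of the subject is \cite[Theorem~5]{KT86}.

\begin{thm}[Katznelson, Tzafriri] \label{KTthm}
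If $T$ is power-bounded and $f\in W^+(\D)$ is of spectral synthesis with respect to $\sigma_u(T)$, then $\|T^nf(T)\|\to0$ as $n\to\infty$.
\end{thm}

Malliavin \cite{Mal59} showed that spectral synthesis is strictly stronger than vanishing, and an observation of Bourgain \cite[p.\,319]{KT86} shows that it is the correct hypothesis if all Banach spaces are allowed. However, it is hard to verify, and the spaces on which its failure is detected are built for that purpose. One of the main lines of research has therefore been to find conditions on $X$ and $T$ under which vanishing is sufficient; see the survey \cite[Section~2]{BSsurv}. Esterle, Strouse and Zouakia \cite{ESZ1} showed that it is sufficient for contractions on Hilbert spaces, and K\'erchy and van Neerven \cite{KvN97} did so for polynomially bounded operators on Banach spaces. The case of Hilbert spaces was completed in \cite{Lek09}.

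\begin{thm}[L\'eka] \label{Lekthm}
If $X$ is a Hilbert space and $T$ is power-bounded, then $\|T^nf(T)\|\to0$ for every $f\in W^+(\D)$ which vanishes on $\sigma_u(T)$.
\end{thm}

Let $\B(\D)$ be the algebra of holomorphic functions $f$ on $\D$ for which $\int_0^1\sup_{|z|=r}|f'(z)|\,dr$ is finite. It contains $W^+(\D)$, and by a theorem of Peller \cite{Pel82} every power-bounded operator on a Hilbert space has a bounded $\B(\D)$-calculus. Thus the next result, from \cite{BS24}, includes Theorem~\ref{Lekthm}.

\begin{thm}[Batty, Seifert] \label{BSthm}
If $T$ has a bounded $\B(\D)$-calculus, then $\|T^nf(T)\|\to0$ for every $f\in\B(\D)$ which vanishes on $\sigma_u(T)$.
\end{thm}

These results leave open whether Theorem~\ref{Lekthm} holds on the other classical spaces, and above all on $L^p$. Theorem~\ref{BSthm} does not decide this, since power-bounded operators on $L^p$ need not have a bounded $\B(\D)$-calculus when $p\ne2$. There is some evidence for a positive answer. The usual proofs reduce the problem to showing that $f(V)=0$ for an invertible isometry $V$ on an auxiliary space, and Gardella and Thiel \cite{GT15} proved that an invertible isometry of an $L^p$-space and its inverse always generate a semisimple Banach algebra.

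We show that the answer is negative for every $p\ne2$. To our knowledge, no counterexample was previously known for any value of $p$.

\begin{thm} \label{main}
Let $1\le p\le\infty$ and $p\ne2$. There exists $f\in W^+(\D)$ with the following properties.
\begin{enumerate}[\rm(a)]
\item There is a power-bounded operator $T$ on $\ell^p$ such that $f$ vanishes on $\sigma_u(T)$ and $\inf_{n\ge1}\|T^nf(T)\|>0$. When $p=\infty$, the same is true on $c_0$.
\item If $p<\infty$, there is an invertible operator $T$ on $L^p(0,1)$ such that $\sup_{n\in\Z}\|T^n\|<\infty$, $f$ vanishes on $\sigma(T)$, and $f(T)\ne0$.
\end{enumerate}
\end{thm}

In (b), $T^nf(T)$ does not tend to zero even in the strong operator topology. Moreover $f(T)$ is non-zero and quasinilpotent, so the semisimplicity theorem of \cite{GT15} does not extend from isometries to operators with bounded powers.

The operator in (a) can be extended by zero to any space containing a complemented copy of $\ell^p$ or $c_0$. This covers the Schatten classes $S_p$ for $p\ne2$, the spaces $C(K)$ for infinite compact metrisable $K$, and all infinite-dimensional $L^p$-spaces with $p\ne2$. In view of Theorem~\ref{Lekthm}, we obtain the following.

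\begin{cor}
Let $1\le p\le\infty$ and let $X=L^p(\mu)$ be infinite-dimensional. The following are equivalent:
\begin{enumerate}[\rm(i)]
\item $\|T^nf(T)\|\to0$ whenever $T$ is a power-bounded operator on $X$ and $f\in W^+(\D)$ vanishes on $\sigma_u(T)$.
\item $p=2$.
\end{enumerate}
\end{cor}

Malliavin's method produces translation-invariant subspaces and quotients of sequence spaces on which synthesis fails. The difficulty in Theorem~\ref{main} is to make such subspaces complemented. We construct uniformly bounded idempotent matrices of Fourier multipliers, supported where $f$ is arbitrarily small, on whose ranges $f$ does not act as a small operator. The main tool is a way of joining two idempotents, which can be repeated indefinitely while the norms stay bounded. Each application replaces two supports by their union, so $f$ has to be small on very large unions. For this reason it is defined by a quadratic recursion on a binary tree.

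Five sections follow. In Section~\ref{Mod} we introduce a Banach module $\M$ of multipliers and prove a quantitative form of Malliavin's theorem in it (Proposition~\ref{display}). Section~\ref{Cost} contains the joining operation (Proposition~\ref{join}). In Section~\ref{Tree} we combine the two to obtain a counterexample on a product of finite groups (Theorem~\ref{cubethm}), and Section~\ref{Circle} transfers it to the circle. In Section~\ref{Proof} we prove Theorem~\ref{main} and deduce a version for $C_0$-groups (Corollary~\ref{group}).

\section{The module $\M(\Gamma)$} \label{Mod}

From now on $p\in[1,\infty]\setminus\{2\}$ is fixed, $p'$ is the conjugate exponent, and
\[
\theta:=|1-2/p|\in(0,1].
\]
The letter $C$ denotes constants which may change from line to line. They depend only on $p$ and on objects which have been fixed once and for all.

For a compact metrisable abelian group $\Gamma$, let $W(\Gamma)$ be the algebra of functions on $\Gamma$ with absolutely convergent Fourier series. A function $g\in W(\Gamma)$ acts on $\ell^p(\widehat\Gamma)$ by convolution with its Fourier coefficients, and we write $\|g\|_p$ for the \emph{operator norm}. We use the same notation for matrices over $W(\Gamma)$, which act between $\ell^p$-direct sums of copies of $\ell^p(\widehat\Gamma)$. For scalar $g$, the Riesz--Thorin theorem gives
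\begin{equation} \label{RT}
\|g\|_p\le\|g\|_W^\theta\,\big(\sup|g|\big)^{1-\theta}\le\|g\|_W.
\end{equation}
If $g\in W(\Gamma)$ and $H$ is a function or matrix on a second group $\Gamma'$, then $g\otimes H$ denotes their product as a function on $\Gamma\times\Gamma'$. By Fubini's theorem and testing on elementary tensors,
\begin{equation} \label{cross}
\|g\otimes H\|_p=\|g\|_p\|H\|_p.
\end{equation}
In particular, adding redundant variables does not change these norms.

By a \emph{cube} we mean a group $\Gamma=\{1,i,-1,-i\}^I$, where $I$ is a countable set. A \emph{cylinder} is a subset $S$ obtained by prescribing finitely many coordinates. Its indicator function satisfies $\|\one_S\|_W=1$. These indicator functions span the algebra $\Pol(\Gamma)$ of functions of finitely many coordinates, which is dense in $W(\Gamma)$.

For $\nu\in I$, let $x_\nu:=\frac14(1+\gamma_\nu+\gamma_\nu^2+\gamma_\nu^3)$ be the indicator function of $\{\gamma:\gamma_\nu=1\}$. As a function of one coordinate, it acts on $\ell^p_4$ by averaging. Hence $1-2x_\nu$ interchanges the vectors $(-1,1,1,1)$ and $(-2,0,0,0)$. Since $1-2x_\nu$ is unimodular and has $W$-norm $2$, this and \eqref{RT} show that $\|1-2x_\nu\|_p=2^\theta$. For finite $A\subseteq I$, put
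\[
\sigma_A:=\prod_{\nu\in A}(1-2x_\nu),\qquad F_A:=2^{-\theta|A|}\sigma_A,
\]
so that $\|F_A\|_p=1$. Multipliers of this kind, with norm one and small supremum, are familiar from work on the spectra of multipliers such as \cite{Zaf76}. For $u\in\Pol(\Gamma)$, define
\[
\|u\|_\M:=\|uF_A\|_p,
\]
where $A$ is any finite set containing the coordinates on which $u$ depends. By \eqref{cross} the choice of $A$ is immaterial. Let $\M(\Gamma)$ be the completion of $\Pol(\Gamma)$ in this norm.

\begin{prop} \label{basic}
Let $\Gamma$ and $\Gamma'$ be cubes.
\begin{enumerate}[\rm(a)]
\item $\M(\Gamma)$ is a Banach $W(\Gamma)$-module, with $\|gu\|_\M\le\|g\|_W\|u\|_\M$ and $\|1\|_\M=1$.
\item The product $\otimes$ extends to a bilinear map from $\M(\Gamma)\times\M(\Gamma')$ to $\M(\Gamma\times\Gamma')$, with $\|u\otimes v\|_\M=\|u\|_\M\|v\|_\M$.
\item $\|\sigma_A\|_W=2^{|A|}$ and $\|\sigma_A\|_\M=2^{-\theta|A|}$.
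\item $\|e^{itx_\nu}\|_\M\le1$ for all $t\in\R$, and there exists $\kappa<1$ such that $\|e^{itx_\nu}\|_\M\le\kappa$ whenever $\cos t\le3/4$.
\end{enumerate}
\end{prop}

\begin{proof}
Parts (a), (b) and (c) follow from \eqref{RT}, \eqref{cross} and $\sigma_A^2=1$. For (d), let
\[
g_t:=(1-2x_\nu)e^{itx_\nu}=1-(1+e^{it})x_\nu.
\]
This function is unimodular, so its four Fourier coefficients form a unit vector in $\ell^2_4$. Three of them have modulus $|1+e^{it}|/4$. By the Cauchy--Schwarz inequality $\|g_t\|_W\le2$, with equality only if $e^{it}=1$. Now \eqref{RT} gives $\|e^{itx_\nu}\|_\M\le(\|g_t\|_W/2)^\theta$, and (d) follows by compactness.
\end{proof}

When $g\in W(\Gamma)$, we also write $g$ for the element $g\cdot1$ of $\M(\Gamma)$. Malliavin's method \cite{Mal59}, \cite[Section~7.6]{Rud62} rests on finding a real function $\psi$ for which $e^{it\psi}$ decays rapidly in a weak norm. We need to obtain this decay with few coordinates.

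\begin{lem} \label{decay}
For each integer $n\ge1$ there is a function $\psi=\sum_{\nu=1}^m\beta_\nu x_\nu$, with $m\le Cn$ and $\beta_\nu\in2^{-2n}\Z\cap[0,2^{2-n}]$, such that
\[
\|e^{it\psi}\|_\M\le|t|^{-10},\qquad \pi2^n\le|t|\le\pi2^{2n}.
\]
\end{lem}

\begin{proof}
Choose $\beta_1,\dots,\beta_m$ independently and uniformly from the set $\{k2^{-2n}:0\le k<2^{n+2}\}$. For $t$ in the stated range, summing a geometric progression gives
\[
|\mathbb{E}\,e^{it\beta_\nu}|\le\frac{2^{-n-2}}{|\sin(2^{-2n-1}t)|}\le\frac{\pi2^{n-2}}{|t|}\le\frac14.
\]
Let $h(t):=m^{-1}\sum_\nu\cos(t\beta_\nu)$. By Hoeffding's inequality, $h(t)>3/8$ with probability at most $e^{-m/128}$. The function $h$ is even and $2$-Lipschitz, and $[\pi2^n,\pi2^{2n}]$ has a $\frac1{16}$-net with at most $2^{2n+6}$ points. If $m$ is a sufficiently large fixed multiple of $n$, there is therefore a choice of the $\beta_\nu$ for which $h\le1/2$ throughout the range. For each such $t$, at least $m/7$ indices satisfy $\cos(t\beta_\nu)\le3/4$. By Proposition~\ref{basic}(b) and (d), $\|e^{it\psi}\|_\M\le\kappa^{m/7}$. This is at most $(\pi2^{2n})^{-10}$ when the multiple is large enough.
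\end{proof}

In the next result, $\Delta(s)$ plays the role of Malliavin's distribution $\delta(\varphi-s)$. The additional feature is that, for dyadic $s$, it can be approximated efficiently by functions supported on cylinders where $\varphi$ is exactly equal to~$s$.

\begin{prop} \label{display}
There exist a cube $\Gamma_*$, a real function $\varphi\in W(\Gamma_*)$, a number $b\ge1$ and a function $\Delta:\R\to\M(\Gamma_*)$ with the following properties.
\begin{enumerate}[\rm(a)]
\item $\Delta$ and its derivatives up to order $8$ are bounded and continuous, and $\|\Delta(0)\|_\M=1$.
\item For each integer $N\ge1$ and each $s\in2^{-N}\Z$, there is a finite sum $\Delta_N(s)=\sum_Sa_S\one_S$, over cylinders $S$ on which $\varphi=s$, such that
\[
\|\Delta_N(s)-\Delta(s)\|_\M\le C2^{-N},\qquad\sum_S|a_S|\le C2^{bN}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $n_k:=2^{k+2}$ for $k\ge0$. For $k\ge1$, let $\psi_k$ be given by Lemma~\ref{decay} with $n=n_{k-1}$, and let $\sigma_k:=\sigma_{A_k}$, where $|A_k|=2^k$. We take all these functions on pairwise disjoint sets of coordinates, which together form the index set of $\Gamma_*$. The values of $\psi_k$ lie in $2^{-n_k}\Z$, and its coefficients $\beta_\nu$ have sum at most $Cn_{k-1}2^{-n_{k-1}}$. Define
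\[
\psi^{(k)}:=\sum_{l=1}^k\psi_l,\qquad \psi:=\sum_{k=1}^\infty\psi_k,\qquad \varphi:=\sum_{k=1}^\infty\psi_k\prod_{l=1}^{k-1}\frac{1+\sigma_l}2.
\]
The last product has $W$-norm at most $2^{2^k}=2^{n_{k-1}/2}$, so both series converge in $W(\Gamma_*)$.

Lemma~\ref{decay} and Proposition~\ref{basic} give
\begin{equation} \label{dec1}
\|e^{it\psi^{(k)}}\|_\M\le C(1+|t|)^{-10},\qquad|t|\le\pi2^{n_k}.
\end{equation}
Letting $k\to\infty$, we obtain the same bound for $e^{it\psi}$ and all $t\in\R$. Each factor $e^{it\beta_\nu x_\nu}$ has $\M$-norm at most $1$ and is within $|t|\beta_\nu$ of $1$. By telescoping and Proposition~\ref{basic}(b),
\begin{equation} \label{dec2}
\|e^{it\psi}-e^{it\psi^{(k)}}\|_\M\le Cn_k2^{-n_k}|t|\,\|e^{it\psi^{(k)}}\|_\M.
\end{equation}
Next let $\Sigma_k:=\prod_{l=1}^k(1+\sigma_l)$, with $\Sigma_0:=1$. Since $\|\sigma_l\|_\M=2^{-\theta2^l}$, these products converge in the $\M$-norm to an element $\Sigma$ satisfying
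\begin{equation} \label{flags}
\|\Sigma\|_\M\ge\prod_{l=1}^\infty\big(1-2^{-\theta2^l}\big)>0,\qquad\|\Sigma-\Sigma_{k-1}(1-\sigma_k)\|_\M\le C2^{-\theta2^k}.
\end{equation}
Separating the coordinates of the $\sigma_k$ from those of the $\psi_k$, define
\[
\Delta(s):=\Sigma\otimes\frac1{2\pi}\int_\R e^{-its}e^{it\psi}\,dt,\qquad s\in\R,
\]
where the integral is a Bochner integral in the $\M$-norm. The decay of $e^{it\psi}$ gives the smoothness required in (a). By uniqueness of Fourier transforms, $\Delta$ is not identically zero.

Given $N\ge1$, let $k\ge1$ be minimal with $\theta2^k\ge N$. Then $N\le n_k\le8N/\theta$. For $s\in2^{-N}\Z$, the function $\psi^{(k)}-s$ takes values in $2^{-n_k}\Z$, so
\[
2^{n_k}\one_{\{\psi^{(k)}=s\}}=\frac1{2\pi}\int_{|t|\le\pi2^{n_k}}e^{-its}e^{it\psi^{(k)}}\,dt.
\]
Put
\[
\Delta_N(s):=\Sigma_{k-1}(1-\sigma_k)\otimes2^{n_k}\one_{\{\psi^{(k)}=s\}}.
\]
From \eqref{dec1}, \eqref{dec2} and \eqref{flags},
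\[
\|\Delta_N(s)-\Delta(s)\|_\M\le C\big(n_k2^{-n_k}+2^{-\theta2^k}\big)\le C2^{-N}.
\]
Wherever $\Delta_N(s)\ne0$, we have $\sigma_1=\dots=\sigma_{k-1}=1$ and $\sigma_k=-1$, and hence $\varphi=\psi^{(k)}=s$. The function $\Delta_N(s)$ depends on at most $Cn_k$ coordinates and is bounded by $2^{k+n_k}$. Expanding it over the cylinders determined by those coordinates gives (b).

Finally, choose $N_0\ge0$ and $s_0\in2^{-N_0}\Z$ with $\Delta(s_0)\ne0$. Replace $\varphi$, $\Delta(s)$ and $\Delta_N(s)$ by $\varphi-s_0$, $\Delta(s+s_0)/\|\Delta(s_0)\|_\M$ and $\Delta_{N+N_0}(s+s_0)/\|\Delta(s_0)\|_\M$, respectively. This gives $\|\Delta(0)\|_\M=1$ and preserves the other properties.
\end{proof}

\section{The cost of a factorisation} \label{Cost}

We now measure how well a multiplier factors through an idempotent with prescribed support. The definitions involve a parameter $\ep\in(0,1]$, which will be chosen in Section~\ref{Tree}. In this section we write $a:=2/\ep$ and
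\[
\omega_{kl}:=2^{-k-l}\sum_{n=0}^{\min\{k,l\}}4^n\le\frac43\,2^{-|k-l|},\qquad k,l\ge0.
\]
With the convention that $\omega_{kl}=0$ if either index is negative,
\begin{equation} \label{omega}
\omega_{kl}=\omega_{k-1,l-1}+2^{-k-l},\qquad k,l\ge0.
\end{equation}

Let $\Gamma$ be a cube. A \emph{system} consists of a finite square matrix $P$, a column $J$ and a row $Q$, all with entries in $\Pol(\Gamma)$, together with a partition of their common index set into \emph{layers} numbered $0,1,2,\dots$, some of which may be empty. We require that
\begin{equation} \label{sys}
P^2=P,\qquad PJ=J,\qquad QP=Q,\qquad \|P_{kl}\|_p\le4a^2\omega_{kl}\quad(k,l\ge0),
\end{equation}
where $P_{kl}$ is the block of $P$ with rows in layer $k$ and columns in layer $l$. Writing $J^{(k)}$ and $Q^{(k)}$ for the parts of $J$ and $Q$ in layer $k$, we put
\[
|J|:=\max_k2^k\|J^{(k)}\|_p,\qquad|Q|:=\max_k2^k\|Q^{(k)}\|_p.
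\]
Summing over the diagonals $k-l=\mathrm{const}$ in the case of $P$, and over the layers in the other two cases, we find that
\begin{equation} \label{sysnorm}
\|P\|_p\le16a^2,\qquad\|J\|_p\le2|J|,\qquad\|Q\|_p\le2|Q|.
\end{equation}

The system is \emph{supported in} a set $E\subseteq\Gamma$ if $P$ vanishes outside $E$. In that case $J$ and $Q$ also vanish outside $E$. It \emph{represents} $u\in\Pol(\Gamma)$ if $QJ=uF_A$ for some finite set $A$ containing the coordinates on which $u$ depends. We may always enlarge $A$ to a finite set $A'$, by multiplying $J$ by $F_{A'\setminus A}$, and this does not increase $|J|$. We may also replace $(J,Q)$ by $(tJ,t^{-1}Q)$ for $t>0$. Define the \emph{cost} of $u$ on $E$ to be
\[
c_E(u):=\inf\big\{|J|\,|Q|:(P,J,Q)\text{ is supported in }E\text{ and represents }u\big\}.
\]
We put $c_E(u):=\infty$ if there is no such system, and also if $u\in\M(\Gamma)\setminus\Pol(\Gamma)$. Enlarging $E$ does not increase the cost, and $c_E(0)=0$.

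\begin{prop} \label{costs}
Let $u,v\in\Pol(\Gamma)$ and $E\subseteq\Gamma$.
\begin{enumerate}[\rm(a)]
\item $c_\Gamma(1)\le1$, and $c_E(tu)=|t|c_E(u)$ for $t\in\C\setminus\{0\}$.
\item $c_E(u+v)\le c_E(u)+c_E(v)$.
\item If $S$ is a cylinder in another cube, then $c_{S\times E}(\one_S\otimes u)\le c_E(u)$.
\item If $(P,J,Q)$ represents $u$ and $g\in W(\Gamma)$, then
\[
\|gu\|_\M\le4\,|J|\,|Q|\,\|gP\|_p.
\]
\end{enumerate}
\end{prop}

\begin{proof}
(a) For the first statement take $P=J=Q=1$, with one index in layer~$0$. The second statement is clear.

\noindent
(b) We may suppose that $u$ and $v$ are non-zero and are represented, with the same set $A$, by systems $(P_0,J_0,Q_0)$ and $(P_1,J_1,Q_1)$ supported in $E$. Let $t_i:=|J_i|\,|Q_i|$, and rescale so that $|J_i|=t_i^{1/p}$ and $|Q_i|=t_i^{1/p'}$. Take $P:=P_0\oplus P_1$, stack the two columns, concatenate the two rows, and merge layers with the same number. Then \eqref{sys} holds, because the norm of a direct sum is the maximum of the norms. The new system represents $u+v$, and H\"older's inequality gives $|J|\le(t_0+t_1)^{1/p}$ and $|Q|\le(t_0+t_1)^{1/p'}$.

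\noindent
(c) Let $A'$ be the set of coordinates prescribed by $S$. Replace a system $(P,J,Q)$ by $(\one_S\otimes P,\,\one_SF_{A'}\otimes J,\,\one_S\otimes Q)$.

\noindent
(d) The inequality $\|gu\|_\M\le\|guF_A\|_p$ holds for $g\in\Pol(\Gamma)$, and hence for all $g\in W(\Gamma)$. Since $guF_A=Q(gP)J$, the claim follows from \eqref{sysnorm}.
\end{proof}

The next estimate is the main tool of the paper. When two multipliers are joined, each of their costs is multiplied by the small number $\ep$, until it reaches the level of the norm. The triangular idempotent in the proof was suggested by Calder\'on reproducing formulas with one-sided supports, as in~\cite{Ryc99}.

\begin{prop} \label{join}
For $i=0,1$, let $\Gamma_i$ be a cube, $E_i\subseteq\Gamma_i$, and $u_i\in\Pol(\Gamma_i)$ with $c_{E_i}(u_i)<\infty$. Let $E:=(E_0\times\Gamma_1)\cup(\Gamma_0\times E_1)$. Then
\[
c_E(u_0\otimes u_1)\le\max\big\{\|u_0\|_\M,\,\ep c_{E_0}(u_0)\big\}\,\max\big\{\|u_1\|_\M,\,\ep c_{E_1}(u_1)\big\}.
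\]
\end{prop}

\begin{proof}
We may suppose that $u_0$ and $u_1$ are non-zero. Let $(P_i,J_i,Q_i)$ be a system supported in $E_i$ which represents $u_i$. Put $m_i:=Q_iJ_i$, so that $\|m_i\|_p=\|u_i\|_\M$. Rescale so that $|Q_0|=|J_1|=1$, and regard all entries as functions on $\Gamma_0\times\Gamma_1$. Insert one new index between the two index sets, and define
\begin{gather*}
P:=\begin{pmatrix}P_0&0&0\\ aQ_0&0&0\\ -a^2J_1Q_0&aJ_1&P_1\end{pmatrix},\qquad
J:=\begin{pmatrix}a^{-1}J_0\\ m_0\\ 0\end{pmatrix},\\
Q:=\begin{pmatrix}0&m_1&a^{-1}Q_1\end{pmatrix}.
\end{gather*}
Direct multiplication, using $P_iJ_i=J_i$ and $Q_iP_i=Q_i$, gives
\[
P^2=P,\qquad PJ=J,\qquad QP=Q,\qquad QJ=m_0m_1.
\]
Outside $E$ all of $P_i$, $J_i$ and $Q_i$ vanish, so $P$ vanishes there.

Put the new index in layer $0$, and move every old index from its layer $k$ to layer $k+1$. The $(k,l)$-block of $P_0\oplus0\oplus P_1$ then has norm at most $4a^2\omega_{k-1,l-1}$. The rest of $P$ contributes nothing to the $(0,0)$-block. It contributes at most $a2^{1-l}$ when $k=0<l$, at most $a2^{1-k}$ when $l=0<k$, and at most $a^22^{2-k-l}$ when $k,l\ge1$. Each of these numbers is at most $4a^22^{-k-l}$. By \eqref{omega}, the estimate in \eqref{sys} holds, with the same constant as before.

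Thus $(P,J,Q)$ is a system supported in $E$ which represents $u_0\otimes u_1$. Since $2/a=\ep$,
\[
|J|=\max\big\{\|u_0\|_\M,\,\ep|J_0|\big\},\qquad|Q|=\max\big\{\|u_1\|_\M,\,\ep|Q_1|\big\}.
\]
Here $|J_0|=|J_0|\,|Q_0|$ and $|Q_1|=|J_1|\,|Q_1|$, so the result follows on taking infima.
\end{proof}

\section{The binary tree} \label{Tree}

Fix $\Gamma_*$, $\varphi$, $b$ and $\Delta$ as in Proposition~\ref{display}. Let $\Gamma$ be the product of copies of $\Gamma_*^4$, one for each vertex of the infinite rooted binary tree. Separating the root from its two subtrees gives an identification
\begin{equation} \label{ident}
\Gamma=\Gamma_*^4\times\Gamma\times\Gamma.
\end{equation}
This only relabels coordinates, so it preserves all norms and costs. Let $\varphi_1,\dots,\varphi_4$ denote $\varphi$ applied to the four copies of $\Gamma_*$ in \eqref{ident}. For a function $g$ on $\Gamma$, let $g_{[0]}$ and $g_{[1]}$ denote $g$ applied to the two copies of $\Gamma$ on the right-hand side.

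Put $\Lambda:=\max\{1,\|\varphi\|_W\}$, and fix $\rho=2^{-d}\le(8\Lambda^2)^{-1}$, where $d$ is an integer. The map
\[
g\mapsto\varphi_1+\rho\big(\varphi_4\,g_{[0]}g_{[1]}-\varphi_2\,g_{[0]}-\varphi_3\,g_{[1]}\big)
\]
takes the closed ball of radius $2\Lambda$ in $W(\Gamma)$ into itself. Its Lipschitz constant there is at most $\rho\Lambda(4\Lambda+2)\le3/4$. Let $\xi$ be its fixed point. At any point of $\Gamma$ where
\begin{equation} \label{values}
(\varphi_1,\varphi_2,\varphi_3,\varphi_4)=(\la+\rho wst,\ wt,\ ws,\ w)
\end{equation}
for some $\la,w,s,t\in[-1,1]$, the fixed point equation becomes
\begin{equation} \label{factor}
\xi-\la=\rho w\,(\xi_{[0]}-s)(\xi_{[1]}-t).
\end{equation}
Thus $\xi$ is close to $\la$ as soon as \emph{one} of the two subtrees gives nearly the right value. To make this precise, let
\[
E_j(\la):=\big\{\gamma\in\Gamma:|\xi(\gamma)-\la|\le3\Lambda2^{-j}\big\},\qquad j\ge0,\ \la\in[-1,1].
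\]
Then $E_0(\la)=\Gamma$. If $S\subseteq\Gamma_*^4$ is a cylinder on which \eqref{values} holds, then \eqref{factor} and the inequality $3\Lambda\rho\le1/2$ give
\begin{equation} \label{incl}
S\times\big((E_j(s)\times\Gamma)\cup(\Gamma\times E_j(t))\big)\subseteq E_{j+1}(\la).
\end{equation}

We shall construct elements of $\M(\Gamma)$ which have bounded cost on $E_j(\pm\la)$, but which differ by only $O(\la^2)$. They cannot both be approximate eigenvectors for $\xi$ with eigenvalues $\pm\la$.

Let $\CC:=C^2([-1,1];\M(\Gamma))$, with $\|Y\|_\CC:=\max_{0\le r\le2}\sup_\la\|Y^{(r)}(\la)\|_\M$. For $Y,Z\in\CC$ and $\la,w,s,t\in[-1,1]$, use \eqref{ident} to define an element of $\M(\Gamma)$ by
\begin{equation} \label{Phi}
\Phi(\la,w,s,t):=\Delta(\la+\rho wst)\otimes\Delta(wt)\otimes\Delta(ws)\otimes\Delta(w)\otimes Y(s)\otimes Z(t).
\end{equation}
All partial derivatives of $\Phi$ which have order at most $2$ in each variable are continuous and bounded by $C\|Y\|_\CC\|Z\|_\CC$. Hence
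\[
B(Y,Z)(\la):=\Phi(\la,0,0,0)-\frac\la\rho\,\partial_w\partial_s\partial_t\Phi(\la,0,0,0)
\]
defines a bounded bilinear map $B:\CC\times\CC\to\CC$. Let $Y_0$ be the constant function $1$, and let
\[
Y_{j+1}:=B(Y_j,Y_j),\qquad j\ge0.
\]

These functions can be computed. We have
\[
\partial_w\Phi(\la,0,s,t)=\big(\rho st\,\Delta'(\la)\otimes\Delta(0)^{\otimes3}+tH_1+sH_2+H_3\big)\otimes Y(s)\otimes Z(t),
\]
where $H_1,H_2,H_3$ do not depend on $s$ or $t$. If $Y'(0)=Z'(0)=0$, then only the first term survives when $\partial_s\partial_t$ is applied at $s=t=0$. So if $Y_j'(0)=0$, then
\[
Y_{j+1}(\la)=\big(\Delta(\la)-\la\Delta'(\la)\big)\otimes\Delta(0)^{\otimes3}\otimes Y_j(0)\otimes Y_j(0).
\]
The first factor has derivative $-\la\Delta''(\la)$, which vanishes at $0$. By induction there is a constant $D\ge1$ such that
\begin{equation} \label{ideal}
\|Y_j(0)\|_\M=1,\qquad Y_j'(0)=0,\qquad\|Y_j\|_\CC\le D,\qquad j\ge0.
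\end{equation}

We next approximate $Y_j$ by functions of finite cost. Let $L:=\{\pm2^{-k}:k\ge0\}$, and for $Y\in\CC$ put
\[
c_j(Y):=\sup_{\la\in L}|\la|^{12b}\,c_{E_j(\la)}(Y(\la)),\qquad[Y]_j:=\max\big\{\|Y\|_\CC,\,\ep c_j(Y)\big\}.
\]
By Proposition~\ref{costs}(b), $c_j$ is subadditive. Note that $\xi$, $B$, $Y_j$ and $D$ do not depend on $\ep$.

\begin{lem} \label{step}
There are constants $C_0,K\ge1$, independent of $\ep$ and $j$, with the following property. If $Y,Z\in\CC$ and $c_j(Y)$, $c_j(Z)$ are finite, then $B(Y,Z)=\sum_{n=0}^\infty B_n$ in $\CC$, where
\[
\|B_n\|_\CC\le C_02^{-n}\|Y\|_\CC\|Z\|_\CC,\qquad c_{j+1}(B_n)\le C_0K^n[Y]_j[Z]_j.
\]
\end{lem}

\begin{proof}
None of the constants in this proof depends on $\ep$ or $j$. Let $n\ge0$ and $h:=2^{-n}$. We first replace the derivatives in the definition of $B$ by differences. Put
\begin{equation} \label{diff}
\widetilde G_n(\la):=\frac18\sum_{w,s,t\in\{h,-h\}}\Big(1-\frac\la{\rho wst}\Big)\Phi(\la,w,s,t).
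\end{equation}
The sum $\frac18\sum(wst)^{-1}\Phi(\la,w,s,t)$ is the mean value of $\partial_w\partial_s\partial_t\Phi(\la,\cdot)$ over $[-h,h]^3$. The bounds on the derivatives of $\Phi$ therefore give
\begin{equation} \label{differr}
\|\widetilde G_n-B(Y,Z)\|_\CC\le Ch\|Y\|_\CC\|Z\|_\CC.
\end{equation}

Now let $\la=\pm2^{-k}\in L$, and put $N:=4n+3k+d$. For each term of \eqref{diff}, the four arguments of $\Delta$ in \eqref{Phi} lie in $2^{-N}\Z$. Replace each occurrence of $\Delta$ by $\Delta_N$, and write the resulting sum as $\widetilde G_n(\la)+r_n(\la)$. The scalar coefficients in \eqref{diff} are bounded by $Ch^{-3}$, so Proposition~\ref{display} gives
\begin{equation} \label{rn}
\|r_n(\la)\|_\M\le Ch^{-3}2^{-N}\|Y\|_\CC\|Z\|_\CC\le Ch|\la|^3\|Y\|_\CC\|Z\|_\CC.
\end{equation}
Fix a smooth function $\tau$ supported in $(1/2,2)$ with $\tau(1)=1$, and define
\[
G_n(\la):=\widetilde G_n(\la)+\sum_{\mu\in L}\tau(\la/\mu)\,r_n(\mu),\qquad\la\in[-1,1].
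\]
The $C^2$-norm of $\tau(\cdot/\mu)$ is at most $C\mu^{-2}$. By \eqref{differr} and \eqref{rn}, the series converges in $\CC$ and
\begin{equation} \label{Gerr}
\|G_n-B(Y,Z)\|_\CC\le C2^{-n}\|Y\|_\CC\|Z\|_\CC.
\end{equation}

For $\la=\pm2^{-k}$ we have $G_n(\la)=\widetilde G_n(\la)+r_n(\la)$. This is a finite linear combination of elements
\[
\one_S\otimes Y(s)\otimes Z(t),
\]
where $s,t\in\{h,-h\}$ and $S\subseteq\Gamma_*^4$ is a cylinder on which \eqref{values} holds for some $w\in\{h,-h\}$. The moduli of the coefficients have sum at most $Ch^{-3}2^{4bN}$. By \eqref{incl} and Propositions~\ref{costs}(c) and~\ref{join}, each of these elements has cost at most $h^{-24b}[Y]_j[Z]_j$ on $E_{j+1}(\la)$. Hence
\[
c_{E_{j+1}(\la)}(G_n(\la))\le C\,2^{(3+40b)n}\,2^{12bk}\,[Y]_j[Z]_j.
\]
Thus $c_{j+1}(G_n)\le CK^n[Y]_j[Z]_j$, where $K:=2^{3+40b}$. In view of \eqref{Gerr}, we may take $B_0:=G_0$ and $B_n:=G_n-G_{n-1}$ for $n\ge1$.
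\end{proof}

The next proposition shows that the gain of $\ep$ in Proposition~\ref{join} pays for the losses in Lemma~\ref{step}, uniformly in $j$. The terms of a multiple series are grouped by their total order, as in Smolyak's method of approximation \cite{Smo63}.

\begin{prop} \label{expand}
There exist $\ep\in(0,1]$ and $C_1\ge1$ such that, for every $j\ge0$, there is an expansion $Y_j=\sum_{m=0}^\infty U_m$ in $\CC$ with
\begin{equation} \label{hyp}
\sum_{m=0}^\infty2^{m/2}\|U_m\|_\CC\le C_1,\qquad\sum_{m=0}^\infty(2K)^{-m}c_j(U_m)\le C_1.
\end{equation}
\end{prop}

\begin{proof}
Put $C_1:=4C_0(D+2)^2$. Choose an integer $r\ge0$, and then $\ep$, so that
\[
2^{-r/2}C_1\le\tfrac12,\qquad\ep(2K)^rC_1\le1.
\]
This is possible because $C_0$, $K$ and $D$ do not depend on $\ep$. For $j=0$ we take $U_0=1$ and $U_m=0$ for $m\ge1$, and we use Proposition~\ref{costs}(a).

Suppose that \eqref{hyp} holds for some $j$. Let $V_0:=U_0+\dots+U_r$, and $V_m:=U_{m+r}$ for $m\ge1$. Then $Y_j=\sum_mV_m$, and \eqref{ideal} gives $\|V_0\|_\CC\le D+2^{-r/2}C_1$. It follows that
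\[
\sum_{m=0}^\infty2^{m/2}\|V_m\|_\CC\le D+1,\qquad\sum_{m=0}^\infty(2K)^{-m}c_j(V_m)\le(2K)^rC_1.
\]
By the choice of $\ep$,
\[
\sum_{m=0}^\infty(2K)^{-m}[V_m]_j\le D+2.
\]
Use Lemma~\ref{step} to write $B(V_l,V_m)=\sum_nB_{l,m,n}$. Then
\begin{align*}
\sum_{l,m,n}2^{(l+m+n)/2}\|B_{l,m,n}\|_\CC&\le\frac{C_0}{1-2^{-1/2}}(D+1)^2\le C_1,\\
\sum_{l,m,n}(2K)^{-(l+m+n)}c_{j+1}(B_{l,m,n})&\le2C_0(D+2)^2\le C_1.
\end{align*}
Since $B$ is bounded and bilinear, $Y_{j+1}=\sum_{l,m,n}B_{l,m,n}$. Collecting the finitely many terms with each value of $l+m+n$ gives an expansion satisfying \eqref{hyp} for $j+1$.
\end{proof}

We can now state the counterexample on $\Gamma$.

\begin{thm} \label{cubethm}
There exist a function $g\in W(\Gamma)$, sets $E_j\subseteq\Gamma$, and finite idempotent matrices $P_j$ over $\Pol(\Gamma)$ vanishing outside $E_j$, for $j\ge1$, such that
\[
\sup_j\|P_j\|_p<\infty,\qquad\lim_{j\to\infty}\,\sup_{E_j}|g|=0,\qquad\inf_j\|gP_j\|_p>0.
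\]
\end{thm}

\begin{proof}
Fix $\ep$ and $C_1$ as in Proposition~\ref{expand}. Choose $\la\in L$ with $0<\la\le(6\Lambda D)^{-1}$, and then an integer $m_0\ge0$ with $2^{-m_0/2}C_1\le D\la^2/2$. Given $j$, let $Y_j=\sum_mU_m$ be as in \eqref{hyp}, and put $u_\pm:=\sum_{m\le m_0}U_m(\pm\la)$. By \eqref{ideal}, Taylor's theorem and \eqref{hyp},
\[
\|u_\pm-Y_j(0)\|_\M\le D\la^2,\qquad c_{E_j(\pm\la)}(u_\pm)\le C_2:=\la^{-12b}(2K)^{m_0}C_1.
\]
The constant $C_2$ does not depend on $j$. Since $\|\xi\pm\la\|_W\le3\Lambda$,
\[
\big\|(\xi+\la)u_--(\xi-\la)u_+-2\la Y_j(0)\big\|_\M\le6\Lambda D\la^2\le\la.
\]
But $\|Y_j(0)\|_\M=1$, so $\|(\xi\mp\la)u_\pm\|_\M\ge\la/2$ for at least one choice of sign.

One of the two signs occurs for infinitely many $j$. Use that sign to define $g:=\xi\mp\la$ and $E_j:=E_j(\pm\la)$. For each of those $j$, choose a system $(P_j,J_j,Q_j)$ supported in $E_j$ which represents $u_\pm$ and has $|J_j|\,|Q_j|\le2C_2$. Then $\|P_j\|_p\le64\ep^{-2}$ by \eqref{sysnorm}, and $\|gP_j\|_p\ge\la/(16C_2)$ by Proposition~\ref{costs}(d). Also $|g|\le3\Lambda2^{-j}$ on $E_j$. It remains only to renumber the sequence.
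\end{proof}

\section{The passage to the circle} \label{Circle}

Theorem~\ref{cubethm} concerns infinitely many commuting translations. We now replace them by powers of a single one. Number the coordinates of $\Gamma$ as $\gamma_1,\gamma_2,\dots$, and let $z$ be the variable on $\T$. Since $\{1\}$ is a set of spectral synthesis, we may fix $\delta_\nu\in(0,1/10)$ such that $z-1$ agrees on the arc $|\arg z|\le\delta_\nu$ with a function of $W$-norm at most $2^{-\nu-3}$. Given positive integers $q_1<q_2<\cdots$, define characters and subsets of $\T\times\Gamma$ by
\[
\zeta_\nu:=z^{q_\nu}\overline{\gamma_\nu},\qquad\Omega_N:=\big\{(z,\gamma):|\arg\zeta_\nu|\le\delta_\nu\text{ for }1\le\nu\le N\big\}.
\]

Using lacunary powers to imitate independent characters is a classical device; see \cite{Kah70}. We need in addition to localise to $\Omega_N$ by uniformly bounded idempotents, and we obtain them from a partition of unity of Whitney type. If $R=(R_{\alpha\beta})$ and $H$ are matrices of functions on $\T\times\Gamma$, let $R\boxtimes H$ denote the block matrix $(R_{\alpha\beta}H)$.

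\begin{prop} \label{whitney}
The integers $q_\nu$ can be chosen so that, for each $N\ge1$, there is a countably infinite matrix $R_N$ over $W(\T\times\Gamma)$, with finitely many non-zero entries in each row and column, which has the following properties.
\begin{enumerate}[\rm(a)]
\item $R_N^2=R_N$, $R_N$ vanishes outside $\Omega_N$, and $\|R_N\|_p\le C$, where $C$ is independent of $N$.
\item $\|R_N\boxtimes H\|_p\ge\frac12\|H\|_p$ for every finite matrix $H$ over $W(\Gamma)$.
\end{enumerate}
\end{prop}

\begin{proof}
For a function or column of functions $y$, let $|y|_p$ denote the $\ell^p$-norm of its Fourier coefficients. For $0<t<t'<\pi$, let $V_{t,t'}$ be the function on $\T$ which equals $1$ for $|\arg z|\le t$, vanishes for $|\arg z|\ge t'$, and is linear in $\arg z$ in between. It is a linear combination of two triangular functions of $W$-norm $1$, and this gives
\begin{equation} \label{trap}
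\|V_{t,t'}\|_W\le\frac{t'+t}{t'-t}.
\end{equation}

We choose the parameters recursively, starting with $q_1:=1$. Given $q_\nu$, take an integer $s_\nu\ge1$ with $2^{\nu+2-s_\nu}q_\nu\le\delta_\nu$. Define $t_{\nu,s}$ for $s\ge0$ by $t_{\nu,s_\nu}:=\delta_\nu/2$ and
\[
t_{\nu,s}:=2^{-\nu-2}t_{\nu,s+1}\quad(s<s_\nu),\qquad t_{\nu,s+1}:=t_{\nu,s}+2^{\nu-s}q_\nu\quad(s\ge s_\nu).
\]
These numbers increase with $s$ and are less than $\delta_\nu$. Let $V^\nu_s:=V_{t_{\nu,s},t_{\nu,s+1}}$. If $s<s_\nu$, then $\|V^\nu_s\|_W\le1+2^{-\nu}$ by \eqref{trap}. If $s\ge s_\nu$, then $V^\nu_s(\zeta_\nu)$ has Lipschitz constant at most $2^{s-\nu}$ as a function of $\arg z$.

Next choose $\eta_\nu>0$ such that
\begin{equation} \label{eta}
\sum_{n\in\Z}\big|\widehat{V^\nu_0}(n)\big|\min\{2,|n|\eta_\nu\}\le2^{-\nu-3}.
\end{equation}
Take a polynomial $k_\nu$ in $z$ with $|k_\nu|_p=1$ and $|(z-1)k_\nu|_p\le\eta_\nu$. A shifted and normalised Fej\'er kernel of high degree has these properties. Put $q_{\nu+1}:=(2+\deg k_\nu)q_\nu$. This completes the recursion.

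Now fix $N$, and let
\[
\chi_s:=\prod_{\nu=1}^NV^\nu_s(\zeta_\nu)\quad(s\ge0),\qquad\chi_{-1}:=0.
\]
These functions vanish outside $\Omega_N$, and $\chi_s\chi_{s'}=\chi_s$ whenever $s<s'$. Let $(\tau_{s,m})_{0\le m<2^s}$ be the piecewise linear partition of unity on $\T$ whose nodes are the $2^s$-th roots of unity, with $\tau_{0,0}=1$. Each $\tau_{s,m}$ is supported in an arc of length at most $4\pi2^{-s}$ and has Lipschitz constant at most $2^s$. We claim that
\begin{equation} \label{piece}
\|\chi_r\tau_{s,m}\|_W\le C,\qquad0\le r\le s,
\end{equation}
with an absolute constant.

The factors of $\chi_r$ with $r<s_\nu$ have a product of $W$-norm at most $\prod_\nu(1+2^{-\nu})\le3$. Consider a factor with $s_\nu\le r$. On the support of $\tau_{s,m}$, the argument of $z^{q_\nu}$ varies by at most $4\pi2^{-s}q_\nu\le2\delta_\nu$. Since $4\delta_\nu<\pi/2$, there is at most one value of $\gamma_\nu$ for which this factor is not identically zero there. The product of $\tau_{s,m}$ with all such factors therefore has the form $\one_S(\gamma)h(z)$, where $S$ is a cylinder, $0\le h\le\tau_{s,m}$, and $h$ has Lipschitz constant at most $2^s+\sum_\nu2^{r-\nu}\le2^{s+1}$. By the Cauchy--Schwarz inequality and Parseval's identity,
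\[
\|h\|_W\le C\big(2^{s/2}\|h\|_{L^2(\T)}+2^{-s/2}\|h'\|_{L^2(\T)}\big)\le C.
\]
This proves \eqref{piece}.

For $\alpha=(s,m)$ let $u_\alpha:=(\chi_s-\chi_{s-1})\tau_{s,m}$. Call $(s,m)$ and $(s',m')$ neighbours if $|s-s'|\le1$ and the supports of $\tau_{s,m}$ and $\tau_{s',m'}$ meet. The number of neighbours of an index is bounded by an absolute constant, and $u_\alpha u_\beta=0$ unless $\alpha$ and $\beta$ are neighbours. Let $v_\alpha$ be the sum of $u_\beta$ over the neighbours $\beta$ of $\alpha$, including $\alpha$ itself. Then
\begin{equation} \label{uv}
u_\alpha v_\alpha=\sum_\beta u_\alpha u_\beta=u_\alpha\chi_{s+1}=u_\alpha.
\end{equation}
Define $R_N:=(u_\alpha v_\beta)_{\alpha,\beta}$. Applying \eqref{uv} twice, we obtain
\[
\sum_{\alpha'}u_\alpha v_{\alpha'}u_{\alpha'}v_\beta=\sum_{\alpha'}u_\alpha u_{\alpha'}v_\beta=u_\alpha v_\beta,
\]
so $R_N^2=R_N$. The entries of $R_N$ vanish outside $\Omega_N$, and their $W$-norms are uniformly bounded by \eqref{piece}. The $(\alpha,\beta)$-entry is zero unless $\alpha$ and $\beta$ have a common neighbour, so the number of non-zero entries in a row or column is uniformly bounded. Schur's test now gives (a).

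For (b), let $y$ be a finite column of functions in $W(\Gamma)$, and put
\[
\widetilde y:=y\prod_{\nu=1}^Nk_\nu(\zeta_\nu).
\]
The integers $\sum_{\nu\le N}n_\nu q_\nu$, where $0\le n_\nu\le1+\deg k_\nu$, are distinct. Hence $|\widetilde y|_p=|y|_p$ and $|(\zeta_\nu-1)\widetilde y|_p\le\eta_\nu|y|_p$ for $\nu\le N$. It follows that
\[
|(\zeta_\nu^n-1)\widetilde y|_p\le\min\{2,|n|\eta_\nu\}\,|y|_p,\qquad n\in\Z.
\]
Since $V_0^\nu(1)=1$, \eqref{eta} gives $|(V_0^\nu(\zeta_\nu)-1)\widetilde y|_p\le2^{-\nu-3}|y|_p$. By telescoping, $|(\chi_0-1)\widetilde y|_p\le\frac38|y|_p$, so $|\chi_0\widetilde y|_p\ge\frac12|y|_p$. Apply this with $Hy$ in place of $y$. As $\widetilde{Hy}=H\widetilde y$, we obtain $|\chi_0H\widetilde y|_p\ge\frac12|Hy|_p$, and therefore $\|\chi_0H\|_p\ge\frac12\|H\|_p$. By \eqref{uv}, $\chi_0$ is the diagonal entry of $R_N$ with index $\alpha=(0,0)$. This proves (b).
\end{proof}

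From now on the integers $q_\nu$ are those of Proposition~\ref{whitney}. On the sets $\Omega_N$, functions on $\Gamma$ can be replaced by analytic functions of $z$.

\begin{prop} \label{analytic}
Let $g\in W(\Gamma)$. There exist $f\in W^+(\D)$ and functions $g_N\in W(\T\times\Gamma)$, for $N\ge1$, such that $\|g_N\|_W\to0$ and
\[
f(z)=g(\gamma)+g_N(z,\gamma),\qquad(z,\gamma)\in\Omega_N.
\]
\end{prop}

\begin{proof}
The ideals of functions in $W(\T\times\Gamma)$ which vanish on $\Omega_N$ increase with $N$. Let $\mathcal I$ be the closure of their union. It is enough to find $f\in W^+(\D)$ with $f-g\in\mathcal I$.

In the quotient by $\mathcal I$, every character has norm at most $1$, and the choice of $\delta_\nu$ gives $\|z^{q_\nu}-\gamma_\nu\|\le2^{-\nu-3}$. Any character of $\T\times\Gamma$ is a finite product $z^n\prod_\nu\gamma_\nu^{m_\nu}$ with $0\le m_\nu\le4$. Since $\gamma_\nu^4=1$, we may take $m_\nu=4$ for one large $\nu$, and so arrange that $n':=n+\sum_\nu m_\nu q_\nu\ge0$. In the quotient, the distance from this character to $z^{n'}$ is at most $4\sum_\nu2^{-\nu-3}=1/2$.

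It follows that for every $G\in W(\T\times\Gamma)$ there exist $f_1\in W^+(\D)$ and $G_1\in W(\T\times\Gamma)$ with
\[
\|f_1\|_W\le\|G\|_W,\qquad\|G_1\|_W\le\tfrac34\|G\|_W,\qquad G-f_1-G_1\in\mathcal I.
\]
Start with $G=g$, repeat the step with $G_1$ in place of $G$, and continue. The sum of the resulting functions in $W^+(\D)$ is the required $f$.
\end{proof}

\section{Proof of Theorem \ref{main}} \label{Proof}

We now assemble the operators, and then turn to continuous time.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $g$, $E_j$ and $P_j$ be as in Theorem~\ref{cubethm}, let $R_j$ be as in Proposition~\ref{whitney}, and let $f$ and $g_j$ be as in Proposition~\ref{analytic}. Put
\[
\Pi_j:=R_j\boxtimes P_j,\qquad j\ge1.
\]
This matrix acts on a countable $\ell^p$-sum $X_j$ of copies of $\ell^p(\Z\times\widehat\Gamma)$, and $X_j$ is isometric to $\ell^p$. The operators $\Pi_j$ are projections, and their norms are bounded because $\|\Pi_j\|\le\|R_j\|_p\|P_j\|_p$. Let $U_j$ be the invertible isometry of $X_j$ given by the function $z$. It commutes with $\Pi_j$.

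The matrix $\Pi_j$ vanishes outside $\Omega_j$, so $f\Pi_j=R_j\boxtimes(gP_j)+g_j\Pi_j$. By Proposition~\ref{whitney}(b),
\begin{equation} \label{lower}
c:=\liminf_{j\to\infty}\|f(U_j)\Pi_j\|\ge\tfrac12\inf_j\|gP_j\|_p>0.
\end{equation}
On the other hand, wherever $\Pi_j(z,\gamma)\ne0$ we have
\[
|f(z)|\le\sup_{E_j}|g|+\|g_j\|_W,
\]
and the right-hand side tends to zero. Let $\la\in\T$ with $f(\la)\ne0$. Choose a smooth function $h_\la$ on $\T$ which equals $(\la-z)^{-1}$ on the closed set where $|f(z)|\le|f(\la)|/2$. Then
\begin{equation} \label{res}
(\la I-U_j)\,h_\la(U_j)\,\Pi_j=\Pi_j\qquad\text{for all sufficiently large }j.
\end{equation}

\noindent
(a) Let $r_j:=j/(j+1)$, and define
\[
T:=\bigoplus_{j\ge1}r_jU_j\Pi_j
\]
on the $\ell^p$-sum of the spaces $X_j$, which is isometric to $\ell^p$. For $n\ge1$ the summands of $T^n$ are $r_j^nU_j^n\Pi_j$, so $T$ is power-bounded.

Let $\la\in\T$ with $f(\la)\ne0$. By \eqref{res}, for large $j$ the operator $\la I-U_j\Pi_j$ has the inverse $h_\la(U_j)\Pi_j+\la^{-1}(I-\Pi_j)$. These inverses are uniformly bounded. Since $r_j\to1$, the operators $\la I-r_jU_j\Pi_j$ also have uniformly bounded inverses for large $j$. They are invertible for the finitely many remaining $j$ as well, because $r_jU_j\Pi_j$ has spectral radius less than $1$. Thus $\la\notin\sigma(T)$, and we have shown that $f$ vanishes on $\sigma_u(T)$.

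For $n\ge1$, the summands of $T^nf(T)$ are $r_j^nU_j^nf(r_jU_j)\Pi_j$. Since $f(r_j\,\cdot)\to f$ in $W^+(\D)$ and $U_j$ is an isometry, \eqref{lower} gives
\[
\|T^nf(T)\|\ge\liminf_{j\to\infty}\,r_j^n\|f(r_jU_j)\Pi_j\|=c.
\]
When $p=\infty$, all the operators used above leave the $c_0$-subspace of $X_j$ invariant and have the same norm on it, since they are row-finite and column-finite matrices of convolutions with summable sequences. The same argument therefore applies on the $c_0$-sum of these subspaces.

\noindent
(b) Let $p<\infty$, and let $X$ be the ultraproduct of the spaces $X_j$ along a free ultrafilter. Then $X$ is an $L^p$-space; see \cite{Hei80}. The sequences $(U_j)$ and $(\Pi_j)$ induce an invertible isometry $U$ and a bounded projection $\Pi$ on $X$, and these commute. By \eqref{lower}, there exists $x\in X$ with $f(U)\Pi x\ne0$. By \eqref{res},
\begin{equation} \label{res2}
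(\la I-U)\,h_\la(U)\,\Pi=\Pi\qquad\text{whenever }\la\in\T\text{ and }f(\la)\ne0.
\end{equation}
Starting from $x$, close up countably many times under the lattice operations and the operators $U$, $U^{-1}$ and $\Pi$. This gives a separable closed complex sublattice $X_0$ which contains $x$ and is invariant under those operators. It is a separable $L^p$-space, so $X_0\oplus L^p(0,1)$ is isomorphic to $L^p(0,1)$; see \cite[Chapter~5]{Lac74}.

The restriction $V$ of $U$ to $\Pi X_0$ is an invertible isometry with $f(V)\ne0$. By \eqref{res2}, $f$ vanishes on $\sigma(V)$. Choose $\la_0\in\sigma(V)$, and let $T$ equal $V$ on $\Pi X_0$ and $\la_0I$ on $(I-\Pi)X_0\oplus L^p(0,1)$. Then $\sup_{n\in\Z}\|T^n\|<\infty$, $\sigma(T)=\sigma(V)$ and $f(T)\ne0$. Transporting $T$ to $L^p(0,1)$ by an isomorphism completes the proof.
\end{proof}

\begin{rems}
(a) The assumption $p\ne2$ enters only through the fact that $\theta>0$ in Section~\ref{Mod}. Sections~\ref{Cost} and~\ref{Circle} are valid for $p=2$ as well.

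\noindent
(b) By Theorem~\ref{BSthm}, none of the operators in Theorem~\ref{main} has a bounded $\B(\D)$-calculus. Thus the calculus hypothesis in that theorem cannot be weakened to power-boundedness, even for functions in $W^+(\D)$ and for $L^p$-spaces with $p$ arbitrarily close to $2$.

\noindent
(c) Our bound for the powers of $T$ is of order $\ep^{-2}$, where $\ep$ is the small constant in Proposition~\ref{expand}. The construction gives no information about contractions on $L^p$. By \cite{GT15}, the operator in Theorem~\ref{main}(b) is not similar to an isometry of any $L^p$-space.
\end{rems}

Theorem~\ref{KTthm} has a counterpart for bounded $C_0$-semigroups and functions in $L^1(\R_+)$, due to Esterle, Strouse and Zouakia \cite{ESZ2} and V\~u \cite{Vu92}. There too, spectral synthesis can be replaced by vanishing on Hilbert spaces \cite{Sei15}, and in the presence of a bounded Besov calculus \cite{BS23}. On $L^p$ it cannot, even for groups with bounded generators.

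\begin{cor} \label{group}
Let $1\le p<\infty$ and $p\ne2$. There exist a bounded operator $A$ on $L^p(0,1)$ with $\sup_{t\in\R}\|e^{tA}\|<\infty$, and a function $k\in L^1(\R_+)$, such that
\[
\int_0^\infty k(t)e^{t\la}\,dt=0\quad\text{for all }\la\in\sigma(A),\qquad\int_0^\infty k(t)e^{tA}\,dt\ne0.
\]
\end{cor}

\begin{proof}
Let $T$ and $f(z)=\sum_{n\ge0}a_nz^n$ be as in Theorem~\ref{main}(b). Since $f\ne0$, the spectrum of $T$ is a proper subset of $\T$. The Riesz--Dunford calculus therefore gives a bounded operator $A$ with $e^A=T$ and $\sigma(A)\subseteq i\R$. The group $(e^{tA})_{t\in\R}$ is bounded because $(T^n)_{n\in\Z}$ is bounded. Let
\[
k(t):=\sum_{0\le n\le t}a_ne^{n-t},\qquad t\ge0.
\]
Then $k\in L^1(\R_+)$, and the two integrals are $(1-\la)^{-1}f(e^\la)$ and $(I-A)^{-1}f(T)$, respectively.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BSsurv} C.~Batty and D.~Seifert, \emph{Some developments around the Katznelson--Tzafriri theorem}, Acta Sci. Math. (Szeged) \textbf{88} (2022), 53--84.

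\bibitem{BS23} C.~Batty and D.~Seifert, \emph{A continuous-parameter Katznelson--Tzafriri theorem for algebras of analytic functions}, Studia Math. \textbf{270} (2023), 229--239.

\bibitem{BS24} C.~Batty and D.~Seifert, \emph{A Katznelson--Tzafriri theorem for analytic Besov functions of operators}, J. Operator Theory \textbf{91} (2024), 545--565.

\bibitem{ESZ1} J.~Esterle, E.~Strouse and F.~Zouakia, \emph{Theorems of Katznelson--Tzafriri type for contractions}, J. Funct. Anal. \textbf{94} (1990), 273--287.

\bibitem{ESZ2} J.~Esterle, E.~Strouse and F.~Zouakia, \emph{Stabilit\'e asymptotique de certains semi-groupes d'op\'erateurs et id\'eaux primaires de $L^1(\R^+)$}, J. Operator Theory \textbf{28} (1992), 203--227.

\bibitem{GT15} E.~Gardella and H.~Thiel, \emph{Banach algebras generated by an invertible isometry of an $L^p$-space}, J. Funct. Anal. \textbf{269} (2015), 1796--1839.

\bibitem{Hei80} S.~Heinrich, \emph{Ultraproducts in Banach space theory}, J. Reine Angew. Math. \textbf{313} (1980), 72--104.

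\bibitem{Kah70} J.-P.~Kahane, \emph{S\'eries de Fourier absolument convergentes}, Springer, Berlin, 1970.

\bibitem{KT86} Y.~Katznelson and L.~Tzafriri, \emph{On power bounded operators}, J. Funct. Anal. \textbf{68} (1986), 313--328.

\bibitem{KvN97} L.~K\'erchy and J.~van Neerven, \emph{Polynomially bounded operators whose spectrum on the unit circle has measure zero}, Acta Sci. Math. (Szeged) \textbf{63} (1997), 551--562.

\bibitem{Lac74} H.~E.~Lacey, \emph{The isometric theory of classical Banach spaces}, Springer, Berlin, 1974.

\bibitem{Lek09} Z.~L\'eka, \emph{A Katznelson--Tzafriri type theorem in Hilbert spaces}, Proc. Amer. Math. Soc. \textbf{137} (2009), 3763--3768.

\bibitem{Mal59} P.~Malliavin, \emph{Impossibilit\'e de la synth\`ese spectrale sur les groupes ab\'eliens non compacts}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{2} (1959), 61--68.

\bibitem{Pel82} V.~V.~Peller, \emph{Estimates of functions of power bounded operators on Hilbert spaces}, J. Operator Theory \textbf{7} (1982), 341--372.

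\bibitem{Rud62} W.~Rudin, \emph{Fourier analysis on groups}, Interscience, New York, 1962.

\bibitem{Ryc99} V.~S.~Rychkov, \emph{On restrictions and extensions of the Besov and Triebel--Lizorkin spaces with respect to Lipschitz domains}, J. London Math. Soc. (2) \textbf{60} (1999), 237--257.

\bibitem{Sei15} D.~Seifert, \emph{Some improvements of the Katznelson--Tzafriri theorem on Hilbert space}, Proc. Amer. Math. Soc. \textbf{143} (2015), 3827--3838.

\bibitem{Smo63} S.~A.~Smolyak, \emph{Quadrature and interpolation formulas for tensor products of certain classes of functions}, Dokl. Akad. Nauk SSSR \textbf{148} (1963), 1042--1045.

\bibitem{Vu92} Q.~P.~V\~u, \emph{Theorems of Katznelson--Tzafriri type for semigroups of operators}, J. Funct. Anal. \textbf{103} (1992), 74--84.

\bibitem{Zaf76} M.~Zafran, \emph{The spectra of multiplier transformations on the $L_p$ spaces}, Ann. of Math. (2) \textbf{103} (1976), 355--374.

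\end{thebibliography}

\end{document}
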